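\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\scA}{\mathscr{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Til}{\mathbb{T}}
\newcommand{\hSim}{\widehat{\mathbb{L}}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\Wf}{W_{\mathrm{f}}}
\newcommand{\wf}{w_{\mathrm{f}}}
\newcommand{\Sf}{S_{\mathrm{f}}}
\newcommand{\Afund}{A_{\mathrm{fund}}}
\newcommand{\puH}{{}^p\hspace{-1pt}\underline{H}}
\newcommand{\puP}{{}^p\hspace{-1pt}\underline{P}}
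\newcommand{\pph}{{}^p\hspace{-1pt}h}
\newcommand{\simto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of the simple character formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of the formula of Riche and Williamson for the multiplicities of baby Verma modules in projective $G_1T$-modules, in characteristic $p \geq 2h-1$. The proof passes directly from Soergel bimodules to representations, through Whittaker coinvariants of deformed Verma modules. It uses neither the tilting character formula nor the geometric Satake equivalence.
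\end{abstract}

\maketitle

\section{Introduction}

\subsection{Characters of simple modules}

Let $\bk$ be an algebraically closed field of characteristic $p>0$, and let $G$ be a connected reductive group over $\bk$ whose derived subgroup is simply connected. Write $T$ for a maximal torus, $G_1$ for the Frobenius kernel and $h$ for the Coxeter number. The characters of the simple $G$-modules are determined by those of the indecomposable projective $G_1T$-modules. Lusztig~\cite{lusztig} predicted that the latter are given by periodic Kazhdan--Lusztig polynomials. This is true for large $p$ (see~\cite{ajs,fiebig}), but no bound linear in $h$ suffices~\cite{williamson}.

Riche and Williamson~\cite{rw-simple} showed that the prediction becomes correct for all $p \geq 2h-1$ once the canonical basis is replaced by the $p$-canonical basis. The purpose of this paper is to derive their theorem from the description of that basis by Soergel bimodules, using only classical representation theory.

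\subsection{$G_1T$-modules and alcoves}

Let $\bX$ be the character lattice of $T$ and $\Delta \subset \bX$ the root system. Fix positive roots $\Delta^+$, with half-sum $\rho$. Let $(\Wf,\Sf)$ be the Weyl group, $\wf$ its longest element, and $(W,S)$ the affine Weyl group, so that $W=\Wf \ltimes \Z\Delta$. The group $W$ acts simply transitively on the set $\scA$ of alcoves in $\mathbb{R} \otimes_\Z \bX$, and $\Afund$ denotes the fundamental alcove. The dot-action of $W$ on $\bX$ is given by $xt_\nu \cdot \lambda = x(\lambda+p\nu+\rho)-\rho$ for $x \in \Wf$ and $\nu \in \Z\Delta$.

For $\lambda \in \bX$, let $\hZ(\lambda)$ be the baby Verma $G_1T$-module of highest weight $\lambda$, let $\hSim(\lambda)$ be its simple quotient, and let $\hQ(\lambda)$ be the projective cover of $\hSim(\lambda)$. Then $\hQ(\lambda)$ is filtered by baby Verma modules, with multiplicities
\begin{equation}
\label{eqn:reciprocity}
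(\hQ(\lambda):\hZ(\mu)) = [\hZ(\mu):\hSim(\lambda)],
\end{equation}
see~\cite[\S II.11.4]{jantzen}. To an alcove $A=w(\Afund)$ we attach the element
\[
q_A := \sum_{y \in W} \bigl( \hQ(w \cdot 0) : \hZ(y \cdot 0) \bigr) \, y(\Afund) \ \in \Z[\scA].
\]

\subsection{Statement}

Let $(\puP_A : A \in \scA)$ be the $p$-canonical basis of the periodic module. Its definition, and that of the bijection $A \mapsto \hat{A}$ of $\scA$, are recalled in~\S\ref{ss:periodic}.

\begin{thm}[Riche--Williamson]
\label{thm:main}
If $p \geq 2h-1$, then $q_A = (\puP_{\hat{A}})_{v \mapsto 1}$ for every alcove $A$.
\end{thm}

The modules $\hZ(\lambda)$ and $\hSim(\lambda)$ restrict to their counterparts for the derived subgroup, and restriction of weights is injective on $\Z\Delta$. By~\eqref{eqn:reciprocity}, the left-hand side therefore depends only on $\Delta$ and $p$, as does the right-hand side. \emph{From now on $G$ is semisimple, simply connected and nontrivial, and $p>h$.} (The last condition follows from $p \geq 2h-1$.)

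Let $\Til(\lambda)$ be the indecomposable tilting $G$-module of highest weight $\lambda$, and let $\pph_{y,w}$ be the $p$-Kazhdan--Lusztig polynomials of $W$. As in~\cite{rw-simple}, a theorem of Jantzen and Donkin reduces Theorem~\ref{thm:main} to the following statement.

\begin{thm}
\label{thm:tilting}
If $w \in W$ is maximal in $\Wf w$, then
\[
\ch \Til(p\rho + \wf w \cdot 0) = \sum_{y \in W} \pph_{y,w}(1) \, \ch \hZ(p\rho + y \cdot 0).
\]
\end{thm}

\subsection{Outline of the proof}

We work with Verma modules $M(\lambda)$ for the Lie algebra of $G$, equivariant for a Borel subgroup and deformed over a power series ring. The argument has three steps.
\begin{enumerate}
\item The functor $\V$ of Whittaker coinvariants turns the modules obtained from $M(0)$ by wall-crossing into Bott--Samelson bimodules (Section~\ref{sec:translation}). The point is that two undeformed Verma modules in a block always contain a common one, and that $\V$ inverts these inclusions.
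\item On these modules $\V$ is fully faithful (\S\ref{ss:V-full}). So each indecomposable Soergel bimodule $\sB_w$ comes from an indecomposable module $P_w$, whose Verma multiplicities are the numbers $\pph_{y,w}(1)$.
\item If $w$ is maximal in $\Wf w$, then replacing Verma modules by baby Verma modules turns a twist of $P_w$ into a tilting module. This operation is surjective on endomorphisms, so that the tilting module is indecomposable (\S\ref{ss:steinberg} and Section~\ref{sec:application}).
\end{enumerate}
The fullness statements in (2) and (3) both come from the known cohomology of the cotangent bundle of the flag variety.

\subsection{Relation with earlier work}

The proof in~\cite{rw-simple} has three deep inputs. The first is the tilting character formula, proved in~\cite{amrw} and again in~\cite{rw-smith,br}. The other two are the Iwahori--Whittaker model of the Satake category~\cite{bgmrr} and the perversity of spherical parity sheaves~\cite{mr}; they serve to compare the spherical and antispherical $p$-canonical bases. Achar and Sobaje~\cite{as} have recently obtained a version of Theorem~\ref{thm:tilting} for all blocks in good characteristic, by combining that comparison with Smith--Treumann theory. We use none of these results. In particular the antispherical module does not appear below, and we do not reprove the comparison of bases.

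The closest precedent for our method is the work of Bezrukavnikov and Riche~\cite{br}. They relate Abe's Soergel bimodules~\cite{abe} to Harish-Chandra bimodules, by splitting an Azumaya algebra over a Kostant slice. Steps (1) and (2) are a counterpart of their theorem for Verma modules. Since no monoidal structure is required here, we can do without Azumaya algebras and the universal centralizer. The undeformed version of our category lies in the modular category $\cO$ of~\cite{losev,rs}.

The plan of steps (1) and (2) is that of Soergel~\cite{soergel} in characteristic $0$. In that setting the Whittaker interpretation of $\V$ is due to Backelin~\cite{backelin}, and related uses of Kostant's Whittaker reduction and of universal Verma modules appear in~\cite{bf,gr}. Deformation in characteristic $p$ goes back to~\cite{ajs}, and was linked to affine Soergel theory by Fiebig~\cite{fiebig}. From~\cite{rw-simple} we borrow the idea of obtaining indecomposability from a fullness statement, as well as the concluding deduction in~\S\ref{ss:proof-main}.

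\section{The $p$-canonical basis}

\subsection{Notation}

Let $B=TN$ be the Borel subgroup attached to the \emph{positive} roots, with unipotent radical $N$. Write $\fg=\fn^- \oplus \ft \oplus \fn$ and $\fb=\ft \oplus \fn$ for the Lie algebras of $G$ and $B$, and $\cU$ for enveloping algebras. Weights are ordered by dominance. Since $p>h$, the prime $p$ is odd, $\bX/\Z\Delta$ has no $p$-torsion, $\fg \cong \fg^*$ as $G$-modules, and $w \mapsto w \cdot 0$ is injective on $W$.

Let $R$ be the completion of $\Sym(\ft)=\bk[\ft^*]$ at $0$, and $K$ its fraction field. The group $W$ acts on $R$ through $\Wf$. For $s \in S$, let $\alpha_s \in \ft$ be the differential of a coroot attached to the image of $s$ in $\Wf$. Then $R=R^s \oplus R^s\alpha_s$.

\subsection{Soergel bimodules}
\label{ss:soergel}

By a \emph{lattice} we mean a free $R$-module $L$ of finite rank with a decomposition $K \otimes_R L=\bigoplus_{\lambda \in \bX} L^\lambda$ into $K$-subspaces. Morphisms of lattices are the $R$-linear maps which respect the decompositions. Endomorphism rings are finite over the complete local ring $R$, so lattices form a Krull--Schmidt category.

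We abbreviate $L^{w \cdot 0}$ to $L^w$. If these are the only nonzero components, we let $f \in R$ act on the right on $L^w$ by the scalar $w(f)$, and we call $L$ a \emph{bimodule} if it is stable under this action. Morphisms of lattices automatically commute with the right action. If $L$ is a bimodule, so is $L \otimes_{R^s} R$: right multiplication by $\alpha_s$ splits $L^w \otimes_{R^s} R$ into two eigenspaces, with eigenvalues $w(\alpha_s)$ and $ws(\alpha_s)$, which we label by $w$ and $ws$ respectively. Starting from $R$, with label $1$, we obtain the Bott--Samelson bimodules
\[
R \otimes_{R^{s_1}} R \otimes_{R^{s_2}} \cdots \otimes_{R^{s_r}} R.
\]
If $w=s_1 \cdots s_r$ is a reduced expression, all labels of this bimodule are $\leq w$ in the Bruhat order, and its $w$-component has dimension $1$. Hence exactly one of its indecomposable summands has a nonzero $w$-component. This summand $\sB_w$ depends only on $w$ up to isomorphism, and
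\begin{equation}
\label{eqn:pKL}
\dim_K (\sB_w)^y = \pph_{y,w}(1) \qquad \text{for all $y \in W$,}
\end{equation}
where $\puH_w=\sum_y \pph_{y,w} H_y$ is the $p$-canonical basis of the Hecke algebra of $W$.

\begin{rmk}
The last sentence is Abe's description of the $p$-canonical basis~\cite{abe}, and can serve as the definition of the numbers $\pph_{y,w}(1)$. Abe identifies his category with the diagrammatic one used to define the basis in~\cite{rw-tilting}, where the comparison with parity sheaves can also be found. His hypotheses are checked for the present realization in~\cite[\S\S 2.1--2.2]{br}. He works with graded bimodules over $\Sym(\ft)$, but indecomposable objects stay indecomposable after completion (see~\cite[\S 3.1]{losev}). Indeed, morphism spaces commute with this flat base change, and a finite-dimensional $\Z$-graded algebra is local as soon as its degree-$0$ part is.
\end{rmk}

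\subsection{The periodic module}
\label{ss:periodic}

We recall the definitions of~\cite[\S 2]{rw-simple}; they are needed only in~\S\ref{ss:proof-main}. The periodic module is a right module over the Hecke algebra, free over $\Z[v^{\pm 1}]$ with basis $\scA$. At $v=1$ it becomes $\Z[\scA]$, with the right action $x(\Afund) \, y = xy(\Afund)$ of $W$.

For $\mu \in \bX$, write $t_\mu=x_\mu\omega_\mu$ in $\Wf \ltimes \bX$, where $x_\mu \in W$ and $\omega_\mu(\Afund)=\Afund$. Conjugation by $\omega_\mu$ is an automorphism $\tau_\mu$ of $(W,S)$, and
\[
(\mu+A) \, \tau_\mu(y) = \mu + Ay \qquad \text{for $A \in \scA$, $y \in W$.}
\]
Twisting bimodules by the action of $\omega_\mu$ on $R$ shows that the numbers~\eqref{eqn:pKL} are invariant under $\tau_\mu$.

Every alcove can be written uniquely as
\begin{equation}
\label{eqn:box}
A=\mu+w(\Afund), \quad \text{with $-1<\langle -,\alpha^\vee \rangle<0$ on $w(\Afund)$ for all simple roots $\alpha$,}
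\end{equation}
where $\mu \in \bX$ and $w \in W$. By definition $\hat{A}=\mu+\wf w(\Afund)$, and
\[
\puP_{\hat{A}} = \frac{1}{\pi_{\mathrm{f}}} \Bigl( \sum_{x \in \Wf} v^{\ell(x)} \bigl( \mu+x(\Afund) \bigr) \Bigr) \, \puH_{\tau_\mu(w)},
\]
where $\pi_{\mathrm{f}}$ is the normalized Poincar\'e polynomial of $\Wf$. Consequently
\begin{equation}
\label{eqn:periodic}
(\puP_{\hat{A}})_{v \mapsto 1} = \frac{1}{|\Wf|} \sum_{x \in \Wf} \sum_{y \in W} \pph_{y,w}(1) \, \bigl( \mu+xy(\Afund) \bigr).
\end{equation}

\section{Verma modules and Whittaker coinvariants}

\subsection{Deformed Verma modules}

Let $\Lambda$ be one of the $R$-algebras $\bk$, $R$, $K$, and let $\delta$ be the composition $\fb \to \ft \to \Lambda$. Consider $\Lambda$-modules $X$ with a $\Lambda$-linear action of $\fg$ and a $\Lambda$-linear rational action of $B$ such that:
\begin{itemize}
\item the action map $\fg \otimes X \to X$ is $B$-equivariant;
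\item each $b \in \fb \subset \fg$ acts by the differential of the $B$-action plus the scalar $\delta(b)$;
\item $X$ is free over $\Lambda \otimes \cU\fn^-$, with a finite basis of $T$-weight vectors.
\end{itemize}
They form a category $\cO_\Lambda$, whose morphism spaces are finitely generated over $\Lambda$. It is closed under direct summands, by the graded Nakayama lemma. Weights always refer to the action of $T$. For $X$ in $\cO_R$ we set $X_\Lambda=\Lambda \otimes_R X$.

The \emph{Verma module} $M_\Lambda(\lambda)$ is $\cU\fg \otimes_{\cU\fb} \Lambda$, where $B$ acts on $\Lambda$ by $\lambda$ and $\fb$ acts by $d\lambda+\delta$. Its canonical generator is denoted $m_\lambda$, and
\begin{equation}
\label{eqn:universal}
\Hom(M_\Lambda(\lambda),X)=\Hom_B(\bk_\lambda,X).
\end{equation}
In any nonzero object $X$, a basis vector of maximal weight is fixed by $N$. It generates a Verma submodule, with quotient in $\cO_\Lambda$. By induction $X$ has a \emph{Verma flag} in which larger weights come first; we write $(X:\lambda)$ for the multiplicity of $M_\Lambda(\lambda)$. If only one $\lambda$ occurs, then $X$ is a direct sum of copies of $M_\Lambda(\lambda)$.

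Let $E$ be a finite-dimensional $G$-module. Filtering $E$ by $T$-stable $\fn^-$-submodules, we see that $E \otimes (-)$ preserves $\cO_\Lambda$, and that $(E \otimes M_\Lambda(\lambda):\lambda+\nu)=\dim E_\nu$. This functor is biadjoint to $E^* \otimes (-)$.

Fix Chevalley root vectors $e_\alpha \in \fn$ and $f_\alpha \in \fn^-$. Let $\psi$ be the character of $\cU\fn^-$ such that $\psi(f_\alpha)$ is $1$ if $\alpha$ is simple, and $0$ otherwise. We set
\[
\V(X) := \bk_\psi \otimes_{\cU\fn^-} X.
\]
The functor $\V$ is exact on $\cO_\Lambda$, commutes with base change, and sends Verma modules to free $\Lambda$-modules of rank $1$.

\subsection{The generic fiber}

\begin{lem}
\label{lem:generic}
Every object of $\cO_K$ is a direct sum of Verma modules. The space $\Hom(M_K(\mu),M_K(\lambda))$ is $K$ if $\mu=\lambda$, and $0$ otherwise.
\end{lem}

\begin{proof}
The PBW filtration of the $B$-module $\cU\fg/\cU\fg\,\fn$ has associated graded $\Sym(\fg/\fn) \cong \bk[\fb]$. Since $N \cdot \ft$ is dense in $\fb$, every $N$-invariant function on $\fb$ has weight $0$. The same then holds for the $N$-invariants of $\cU\fg/\cU\fg\,\fn$. As a $B$-module, $M_K(\lambda)$ is obtained from $(\cU\fg/\cU\fg\,\fn) \otimes \bk_\lambda$ by the flat base change $d\lambda+\delta : \cU\ft \to K$. Hence $M_K(\lambda)^N=Km_\lambda$, which gives the second claim.

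It follows that the natural $B$-morphism $M_K(\lambda) \to K \otimes \Ind_T^B(\bk_\lambda)$ is injective. Both sides have the same character, so $M_K(\lambda)$ is an injective $B$-module. Thus Verma flags split over $B$, and by~\eqref{eqn:universal} they split in $\cO_K$.
\end{proof}

For $X$ in $\cO_R$, the isotypic decomposition of $X_K$ makes $\V(X)$ a lattice, functorially in $X$, with
\begin{equation}
\label{eqn:V-mult}
\dim_K \V(X)^\lambda=(X:\lambda).
\end{equation}

\subsection{The special fiber}

\begin{lem}
\label{lem:special}
\begin{enumerate}
\item
\label{it:invert}
Any nonzero morphism $M_\bk(\mu) \to M_\bk(\lambda)$ is injective, and $\V$ sends it to an isomorphism. In particular $\dim \Hom(M_\bk(\mu),M_\bk(\lambda)) \leq 1$.
\item
\label{it:common}
If $\mu \in W \cdot \lambda$, there exists $\nu \in W \cdot \lambda$ such that $M_\bk(\nu)$ embeds in both $M_\bk(\lambda)$ and $M_\bk(\mu)$.
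\end{enumerate}
\end{lem}

\begin{proof}
(1) The morphism sends $m_\mu$ to $um_\lambda$ for some nonzero $u \in \cU\fn^-$. It is injective because $\cU\fn^-$ is a domain, and we have to show that $\psi(u) \neq 0$. The PBW filtration of $M_\bk(\lambda)$ is $B$-stable, with associated graded $\Sym(\fg/\fb) \otimes \bk_\lambda$. So the symbol of $u$ is a nonzero $B$-semi-invariant function on $(\fg/\fb)^* \cong \fn$. Viewed as a point of this space, $\psi$ is a regular nilpotent element, and has a dense $B$-orbit. Hence the symbol does not vanish at $\psi$. The expansion of $u$ in an ordered PBW basis therefore involves a monomial in the simple root vectors only. There is just one such monomial of weight $\mu-\lambda$, and its coefficient is $\psi(u)$.

(2) For $\alpha$ simple and $1 \leq r \leq n$, divided powers act by
\[
e_\alpha^{(r)} f_\alpha^n m_\lambda = \binom{n}{r} \prod_{j=1}^r \bigl( \langle \lambda,\alpha^\vee \rangle - n + j \bigr) \, f_\alpha^{n-r} m_\lambda.
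\]
This vanishes if $n \equiv \langle \lambda+\rho,\alpha^\vee \rangle \pmod p$. The other root subgroups of $N$ fix $f_\alpha^n m_\lambda$ for weight reasons. For every such $n \geq 0$ we obtain an embedding $M_\bk(\lambda-n\alpha) \hookrightarrow M_\bk(\lambda)$, where $\lambda-n\alpha \in s_\alpha \cdot \lambda+p\Z\alpha$. Composing these embeddings, we find that $M_\bk(\lambda)$ contains $M_\bk(\mu')$ for some $\mu' \in \mu+p\Z\Delta$. Moreover, two successive steps with exponents $n$ and $p-n$ (where $0 \leq n<p$) lower any highest weight by $p\alpha$. So both $M_\bk(\mu')$ and $M_\bk(\mu)$ contain $M_\bk(\mu-2mp\rho)$ for $m \gg 0$.
\end{proof}

\begin{cor}
\label{cor:faithful}
The functor $\V$ is faithful on $\cO_\bk$.
\end{cor}

\begin{proof}
Let $a : X \to Y$ be nonzero, and choose Verma flags $(X_i)$ and $(Y_j)$. Take $i$ minimal with $a(X_i) \neq 0$, and then $j$ minimal with $a(X_i) \subset Y_j$. The induced map $X_i/X_{i-1} \to Y_j/Y_{j-1}$ is nonzero, and so is its image under $\V$ by Lemma~\ref{lem:special}\eqref{it:invert}. By exactness, $\V(a) \neq 0$.
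\end{proof}

\section{Translation functors}
\label{sec:translation}

\subsection{Blocks}
\label{ss:blocks}

The algebra $\cZ=(\cU\fg)^G$ acts by endomorphisms on all objects of $\cO_\Lambda$. The Harish-Chandra map is an isomorphism $\gamma : \cZ \simto \bk[\ft^*]^{(\Wf,\cdot)}$, see~\cite[\S 9]{jantzen-lie}, and $z \in \cZ$ acts on $M_R(\lambda)$ by the function $\xi \mapsto \gamma(z)(d\lambda+\xi)$. Since $\bX/\Z\Delta$ has no $p$-torsion, we have $\mu \in W \cdot \lambda$ if and only if $\mu-\lambda \in \Z\Delta$ and $\cZ$ acts by the same character on $M_\bk(\lambda)$ and $M_\bk(\mu)$.

For $\Lambda=\bk$ or $R$, the image of $\Lambda \otimes \cZ$ in $\End(X)$ is finite over $\Lambda$, hence a product of local rings. Decomposing $X$ accordingly, and according to the classes of weights modulo $\Z\Delta$, we find that $\cO_\Lambda$ is the direct sum of \emph{blocks} $\cO_\Lambda^\mu$. Here $\mu$ runs over the weights with $0 \leq \langle \mu+\rho,\alpha^\vee \rangle \leq p$ for all $\alpha \in \Delta^+$, and $\cO_\Lambda^\mu$ consists of the objects whose Verma subquotients have highest weights in $W \cdot \mu$. For $\Lambda=K$ the same holds by Lemma~\ref{lem:generic}.

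\begin{lem}
\label{lem:right-action}
Let $X$ be in $\cO_R^0$ and $f \in R$. There is an endomorphism of $X$ which acts by $w(f)$ on the $M_K(w \cdot 0)$-isotypic component of $X_K$, for all $w \in W$. In particular, $\V(X)$ is a bimodule.
\end{lem}

\begin{proof}
By dot-invariance, $z \in \cZ$ acts on $M_R(w \cdot 0)$ by $w(\gamma(z))$. If $x \in \Wf$ and $x \cdot 0 \in p\bX$, then $x \cdot 0 \in p\Z\Delta$, and so $x=1$. Thus $0 \in \ft^*$ has trivial stabilizer for the dot-action, and $\gamma$ identifies $R$ with the completion of $\cZ$ at the corresponding maximal ideal. This ideal acts nilpotently on $X_\bk$. The action of $\cZ$ on each weight space of $X$ therefore extends by continuity to $R$.
\end{proof}

\subsection{Translation to a wall}

Let $\mu$ be as in~\S\ref{ss:blocks}, with stabilizer $W_\mu \subset W$. Choose $x \in \Wf$ with $x(\mu)$ dominant, and set $E=\Til(x(\mu))$. Composing $E \otimes (-)$ and $E^* \otimes (-)$ with the projections to blocks, we get exact biadjoint functors
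\[
T_0^\mu : \cO_\Lambda^0 \to \cO_\Lambda^\mu, \qquad T_\mu^0 : \cO_\Lambda^\mu \to \cO_\Lambda^0,
\]
which commute with base change. The usual count of weights~\cite[Lemma~II.7.7]{jantzen} shows that $T_0^\mu M_\Lambda(w \cdot 0) \cong M_\Lambda(w \cdot \mu)$, and that the Verma subquotients of $T_\mu^0 M_\Lambda(w \cdot \mu)$ are the $M_\Lambda(wy \cdot 0)$ with $y \in W_\mu$, each occurring once.

Fix a highest weight vector $e \in E$. The coefficient of $e$ is an $\fn^-$-linear map $E \to \bk$, so it defines a natural transformation
\[
\eta_X : \V(T_0^\mu X) \hookrightarrow \V(E \otimes X) \to \V(X).
\]

\begin{prop}
\label{prop:onto-wall}
For $X$ in $\cO_R^0$, the map $\eta_X$ is an isomorphism of $R$-modules. It identifies $\V(T_0^\mu X)^{w \cdot \mu}$ with $\bigoplus_{y \in W_\mu} \V(X)^{wy}$.
\end{prop}

\begin{proof}
By exactness and Nakayama's lemma, for the first claim it suffices to show that $\eta$ is invertible on each $M_\bk(w \cdot 0)$. For $w=x$, the vector $e \otimes m_{x \cdot 0}$ is $N$-invariant of weight $x \cdot \mu$, so it lies in $T_0^\mu M_\bk(x \cdot 0)$. The map $\eta$ sends its class to that of $m_{x \cdot 0}$, which settles this case.

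If $a$ is an embedding of Verma modules in $\cO_\bk^0$, then $T_0^\mu(a)$ is also an embedding of Verma modules, and $\V$ inverts both by Lemma~\ref{lem:special}\eqref{it:invert}. So $\eta$ is invertible on the source of $a$ if and only if it is invertible on the target. The case of an arbitrary $w$ now follows from Lemma~\ref{lem:special}\eqref{it:common}.

For the second claim, apply the naturality of $\eta$ to the isotypic components of $X_K$.
\end{proof}

\subsection{Wall-crossing}

For $s \in S$, choose $\mu$ with $W_\mu=\{1,s\}$ (see~\cite[\S II.6.3]{jantzen}), and set $\Theta_s=T_\mu^0 T_0^\mu$.

\begin{prop}
\label{prop:wall-crossing}
For $X$ in $\cO_R^0$, there is an isomorphism of lattices $\V(X) \otimes_{R^s} R \simto \V(\Theta_s X)$.
\end{prop}

\begin{proof}
Using Proposition~\ref{prop:onto-wall} twice, and the unit of adjunction $\mathrm{id} \to T_0^\mu T_\mu^0$, we define a natural map
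\[
j : \V(X) \cong \V(T_0^\mu X) \to \V(T_0^\mu \Theta_s X) \cong \V(\Theta_s X).
\]
It sends the component $w$ into the sum of the components $w$ and $ws$. Hence it is right $R^s$-linear, and extends to a map of $R$-bimodules $\phi : \V(X) \otimes_{R^s} R \to \V(\Theta_s X)$. The components $w$ and $ws$ are distinguished by the right action of $\alpha_s$, so $\phi$ is a morphism of lattices. By exactness, it is enough to prove that $\phi$ is bijective when $X=M_R(w \cdot 0)$.

Set $Y=T_0^\mu X \cong M_R(w \cdot \mu)$ and $P=T_\mu^0 Y$, and let $m$ be a generator of $\V(X)$. Both Verma subquotients of $T_0^\mu P$ are isomorphic to $Y$, so $T_0^\mu P \cong Y \oplus Y$. Therefore evaluation at $\eta_X^{-1}(m)$ gives the middle isomorphism in
\[
\End(P) \cong \Hom(Y,T_0^\mu P) \cong \V(T_0^\mu P) \cong \V(P).
\]
The composition is $a \mapsto \V(a)(j(m))$. It thus remains to show that $\End(P)$ has an $R$-basis consisting of the identity and the endomorphism attached to $\alpha_s$ by Lemma~\ref{lem:right-action}.

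The subring $\End(P)$ of $\End(P_K)=K \times K$ is finite over $R$, so it is contained in $R \times R$. The endomorphism attached to $\alpha_s$ is $(\beta,-\beta)$, where $\beta=w(\alpha_s)$. Hence
\[
\End(P)=R\,(1,1) \oplus (J \times 0)
\]
for an ideal $J$ containing $\beta$. As $\End(P) \cong \V(P)$ is free, $J$ is principal. As $\beta$ is prime, either $J=R\beta$, which is what we want, or $J=R$.

If $J=R$, the idempotent $(1,0)$ gives $P \cong M_R(w \cdot 0) \oplus M_R(ws \cdot 0)$. By Lemma~\ref{lem:special}\eqref{it:common}, there is then $y \in W$ such that
\[
\Hom(M_\bk(y \cdot 0),P_\bk) \cong \Hom(M_\bk(y \cdot \mu),M_\bk(w \cdot \mu))
\]
has dimension at least $2$. This contradicts Lemma~\ref{lem:special}\eqref{it:invert}.
\end{proof}

\section{Fullness}

\subsection{A vanishing result}

Set $\sigma=(p-1)\rho$, and let $\St$ be the Steinberg module. It is simple and tilting, with highest weight $\sigma$ and dimension $p^{|\Delta^+|}$. A superscript $(1)$ denotes Frobenius twist. We use three classical facts.
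\begin{enumerate}
\item[(a)] Modules with a good filtration have no higher $G$-cohomology, and are stable under tensor products~\cite[\S\S II.4.13, II.4.21]{jantzen}. In particular, tensor products of tilting modules are tilting.
\item[(b)] The $G$-module $R^i\Ind_B^G \Sym^n(\fg/\fb)$ vanishes for $i>0$ and has a good filtration for $i=0$; see~\cite{aj}, or~\cite{klt} for a uniform proof.
\item[(c)] For a $B$-module $V$ we have $R^i\Ind_B^G(\bk_{-\sigma} \otimes V^{(1)}) \cong \St \otimes (R^i\Ind_B^G V)^{(1)}$, see~\cite[\S II.3.19]{jantzen}. In particular, $\St \otimes (-)^{(1)}$ preserves good filtrations.
\end{enumerate}

\begin{lem}
\label{lem:vanishing}
Let $F$ be a tilting module and $n \geq 0$. Then $H^1(B,F \otimes V)=0$ if $V$ is either $\Sym^n(\fg/\fb)$ or $\St \otimes \bk_{-\sigma} \otimes \Sym^n(\fg/\fb)^{(1)}$.
\end{lem}

\begin{proof}
By (a)--(c) and the tensor identity, in both cases $R^i\Ind_B^G(F \otimes V)$ vanishes for $i>0$ and has a good filtration for $i=0$. Hence $H^1(B,F \otimes V)=H^1(G,\Ind_B^G(F \otimes V))=0$.
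\end{proof}

Recall also that $H^\bullet(B,V)$ is computed by the Hochschild complex
\[
C^i(V)=(V \otimes \bk[N]^{\otimes i})^T.
\]
The weights of $\bk[N]$ are $\leq 0$ and have finite multiplicities. In particular, this complex is zero if $V$ has no weight $\geq 0$.

\subsection{Whittaker coinvariants}
\label{ss:V-full}

\begin{lem}
\label{lem:base-change}
Let $X=E \otimes M_R(\lambda)$, with $E$ tilting and $\lambda \in \bX$. Then $\bk \otimes_R \End(X) \simto \End(X_\bk)$.
\end{lem}

\begin{proof}
Set $F=E^* \otimes E$, and let $(C,d)$ be the Hochschild complex of $F \otimes M_R(\lambda) \otimes \bk_{-\lambda}$. Its terms are free $R$-modules of finite rank. By~\eqref{eqn:universal} we have $\End(X)=H^0(C)$ and $\End(X_\bk)=H^0(C_\bk)$. The PBW filtration of $M_\bk(\lambda)$ and Lemma~\ref{lem:vanishing} give $H^1(C_\bk)=0$, whence
\[
\rk d^0_\bk + \rk d^1_\bk = \rk C^1 \geq \rk d^0_K + \rk d^1_K.
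\]
Ranks cannot increase under specialization, so $\rk d^0_\bk=\rk d^0_K$. In suitable bases $d^0$ is therefore diagonal with entries $0$ and $1$, and its kernel commutes with base change.
\end{proof}

Let $\mathcal{C} \subset \cO_R$ be the full subcategory of direct summands of the objects $E \otimes M_R(0)$ with $E$ tilting. It is stable under direct sums and translation functors.

\begin{prop}
\label{prop:V-full}
The functor $\V$ from $\mathcal{C}$ to lattices is fully faithful.
\end{prop}

\begin{proof}
It suffices to consider the endomorphisms of $X=E \otimes M_R(0)$. By Lemma~\ref{lem:base-change} and Corollary~\ref{cor:faithful}, the map $\End(X) \to \End_R(\V(X))$ is injective after applying $\bk \otimes_R (-)$. Its target is free, so it is a split injection. Its image thus consists of all the elements of $\End_R(\V(X))$ which lie in the image of $K \otimes_R \End(X)=\End(X_K)$. By Lemma~\ref{lem:generic}, these are exactly the endomorphisms of the lattice $\V(X)$.
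\end{proof}

\subsection{From Verma modules to tilting modules}
\label{ss:steinberg}

\begin{prop}
\label{prop:steinberg}
Let $E$ be a tilting module, and let $P$ be an indecomposable direct summand of $E \otimes M_R(\sigma)$. Then $\sum_{\lambda} (P:\lambda) \ch \hZ(\lambda)$ is the character of an indecomposable tilting module.
\end{prop}

\begin{proof}
Let $\fz \cong \fg^{(1)}$ be the $G$-stable central subspace of $\cU\fg$ formed by the elements $x^p-x^{[p]}$ with $x \in \fg$. Those with $x \in \fb$ act by zero on $\cO_\bk$. So $X/\fz X$, for $X$ in $\cO_\bk$, is free over the restricted enveloping algebra of $\fn^-$, and has character $\sum_\lambda (X:\lambda) \ch \hZ(\lambda)$.

Set $M=M_\bk(\sigma)$. Comparing dimensions, we see that the surjection $M \to \St$ has kernel $\fz M$. By the PBW theorem, multiplication gives isomorphisms of $B$-modules
\begin{equation}
\label{eqn:layers}
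\Sym^n(\fg/\fb)^{(1)} \otimes \St \simto \fz^n M/\fz^{n+1}M.
\end{equation}
The elements of $\fz$ are primitive and kill $E$, so $(E \otimes M)/\fz(E \otimes M)=E \otimes \St$. We obtain ring homomorphisms
\begin{equation}
\label{eqn:End}
\End(E \otimes M_R(\sigma)) \to \End(E \otimes M) \to \End_B(E \otimes \St)=\End_G(E \otimes \St).
\end{equation}
The first one is surjective by Lemma~\ref{lem:base-change}.

We claim that the second one is surjective too. Set $F=E^* \otimes E$. A $G$-morphism $\St \to F \otimes \St$ is determined by the image of the highest weight vector. By adjunction and~\eqref{eqn:universal}, it therefore suffices to show that
\[
\Hom_B(\bk_\sigma,F \otimes M) \to \Hom_B(\bk_\sigma,F \otimes \St)
\]
is onto. Its cokernel embeds in $H^1(B,V_1)$, where $V_n=F \otimes \fz^n M \otimes \bk_{-\sigma}$. For $n \gg 0$ the module $V_n$ has no weight $\geq 0$, so that $H^1(B,V_n)=0$. By~\eqref{eqn:layers} and Lemma~\ref{lem:vanishing}, we have $H^1(B,V_n/V_{n+1})=0$ for all $n$. Descending induction gives $H^1(B,V_1)=0$, as required.

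Now $P$ is the image of an idempotent, and~\eqref{eqn:End} carries this idempotent to one with image $P_\bk/\fz P_\bk$. So $P_\bk/\fz P_\bk$ is a nonzero direct summand of the tilting $G$-module $E \otimes \St$. Its endomorphism ring is a quotient of the local ring $\End(P)$, hence it is indecomposable.
\end{proof}

\section{Application: the character formula}
\label{sec:application}

\subsection{The modules $P_w$}

Let $w=s_1 \cdots s_r$ be a reduced expression. By Proposition~\ref{prop:wall-crossing}, $\V$ sends $\Theta_{s_r} \cdots \Theta_{s_1} M_R(0)$ to the corresponding Bott--Samelson bimodule. By Proposition~\ref{prop:V-full}, this object has an indecomposable summand $P_w$ with $\V(P_w) \cong \sB_w$, and $P_w$ depends only on $w$ up to isomorphism. From~\eqref{eqn:pKL} and~\eqref{eqn:V-mult} we get
\begin{equation}
\label{eqn:mult-Pw}
(P_w : y \cdot 0)=\pph_{y,w}(1).
\end{equation}

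\begin{lem}
\label{lem:summand}
If $w$ is maximal in $\Wf w$, then $P_w$ is a direct summand of $E \otimes M_R(-\rho)$ for some tilting module $E$.
\end{lem}

\begin{proof}
Write $w=\wf s_1 \cdots s_r$ with $\ell(w)=\ell(\wf)+r$. The object $\Theta_{s_r} \cdots \Theta_{s_1} P_{\wf}$ is a summand of the one attached to a reduced expression of $w$, and $M_R(w \cdot 0)$ occurs in it. So it has $P_w$ as a summand. It therefore suffices to show that $P_{\wf}$ is a summand of $Y=T_{-\rho}^0 M_R(-\rho)$.

Both objects lie in the subcategory $\mathcal{F} \subset \cO_R^0$ of objects whose Verma subquotients have highest weights in $\Wf \cdot 0$. We claim that both are projective in $\mathcal{F}$. For $X$ in $\mathcal{F}$, all weights of $X$ are $\leq 0$, so $\Hom(M_R(0),X)$ is the $0$-weight space of $X$, and is exact in $X$. The exact self-adjoint functors $\Theta_s$ with $s \in \Sf$ preserve $\mathcal{F}$, which gives the claim for $P_{\wf}$. Likewise $\Hom(Y,X)$ is the $(-\rho)$-weight space of $T_0^{-\rho}X$, which gives the claim for $Y$.

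Since $\wf \cdot 0$ is the smallest element of $\Wf \cdot 0$, both objects surject onto $M_R(\wf \cdot 0)$, with kernels in $\mathcal{F}$. Lifting each surjection through the other gives maps $P_{\wf} \to Y \to P_{\wf}$. Their composition $a$ satisfies $\pi a=\pi$, where $\pi$ is the surjection from $P_{\wf}$. So $1-a$ is not invertible. As $\End(P_{\wf})$ is local, $a$ is invertible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tilting}}

Tensoring with $\bk_{p\rho}$, on which $\fg$ acts trivially, is an autoequivalence of $\cO_R$ sending $M_R(\lambda)$ to $M_R(\lambda+p\rho)$. By Lemma~\ref{lem:summand}, Proposition~\ref{prop:steinberg} applies to $P_w \otimes \bk_{p\rho}$. In view of~\eqref{eqn:mult-Pw}, there is an indecomposable tilting module with character
\[
\sum_{y \leq w} \pph_{y,w}(1) \ch \hZ(p\rho+y \cdot 0) = c \, \ch \St, \qquad \text{where } c=\sum_{y \leq w} \pph_{y,w}(1) \, e^{y \cdot 0+\rho}.
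\]
Characters of $G$-modules are $\Wf$-invariant, hence so is $c$. In other words,
\begin{equation}
\label{eqn:invariance}
\pph_{xy,w}(1)=\pph_{y,w}(1) \qquad \text{for $x \in \Wf$, $y \in W$.}
\end{equation}

The highest weight of this tilting module is $\sigma+\xi$, where $\xi$ is the largest exponent in $c$. We must show that $\xi$ equals $\zeta:=\wf w \cdot 0+\rho$. The weight $\zeta$ is dominant because $w$ is maximal in $\Wf w$, and it occurs in $c$ by~\eqref{eqn:invariance}. Thus $\xi \geq \zeta$, and for a $\Wf$-invariant Euclidean norm we get
\[
|\xi|^2 \geq |\zeta|^2+|\xi-\zeta|^2.
\]
On the other hand, $|y \cdot 0+\rho|=p\,|y(\rho/p)|$ is weakly increasing in $y$ for the Bruhat order. Indeed, if $t$ is a reflection and $y<ty$, then $y(\Afund)$ lies on the same side of the hyperplane of $t$ as $\Afund$, whose closure contains the origin. Hence $|\xi| \leq |w \cdot 0+\rho|=|\zeta|$, and $\xi=\zeta$. \qed

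\subsection{Proof of Theorem~\ref{thm:main}}
\label{ss:proof-main}

The theorem of Jantzen~\cite{jantzen-darstellungen} and Donkin~\cite{donkin} mentioned in the introduction (see also~\cite[\S II.E.9]{jantzen}) says that, if $p \geq 2h-2$ and $\lambda$ is a restricted dominant weight, then
\begin{equation}
\label{eqn:JD}
\hQ(\lambda) \cong \Til(2(p-1)\rho+\wf(\lambda))_{|G_1T}.
\end{equation}

Write $A=\mu+w(\Afund)$ as in~\eqref{eqn:box}. The alcove $w(\Afund)$ is antidominant, so $w$ is maximal in $\Wf w$. The weight $\lambda=p\rho+w \cdot 0$ is restricted dominant, and
\[
2(p-1)\rho+\wf(\lambda)=p\rho+\wf w \cdot 0.
\]
So Theorem~\ref{thm:tilting} computes $\ch \hQ(\lambda)$. Twisting by $\bk_{-p\rho}$ and using the linear independence of the characters of baby Verma modules, we obtain
\[
\bigl( \hQ(w \cdot 0):\hZ(y \cdot 0) \bigr)=\pph_{y,w}(1) \qquad \text{for all $y \in W$.}
\]
Tensoring with $\bk_{p\mu}$ and translating back to the principal block is an equivalence, which shifts by $\mu$ the alcoves labelling simple and baby Verma modules; see~\cite[\S II.9.22]{jantzen}. Therefore
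\[
q_A=\sum_{y \in W} \pph_{y,w}(1) \, \bigl( \mu+y(\Afund) \bigr).
\]
By~\eqref{eqn:invariance}, this is the right-hand side of~\eqref{eqn:periodic}. \qed

\begin{rmk}
Beyond $p>h$, the bound on $p$ enters only through~\eqref{eqn:JD}. That isomorphism is now known for $p \geq 2h-4$, see~\cite{bnps}. So Theorem~\ref{thm:main} holds whenever $p>h$ and $p \geq 2h-4$. The argument of~\cite{rw-simple} admits the same improvement.
\end{rmk}

\end{document}
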